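\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Convergence through nodes in the `Many Interacting Worlds' model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The `Many Interacting Worlds' (MIW) system of Hall, Deckert and Wiseman replaces the wave function by $N$ classical particles. It has been thought unable to follow a wave function whose nodes appear and disappear. We show that every finite energy solution of the free Schr\"odinger equation on the circle, whatever its nodes, is a limit of exact trajectories of the unmodified system, on any time interval shorter than the revival time $2\pi$. Positions, Bohmian velocities and energy all converge. The initial data are quantile samples of nodeless wave functions which tend to the given one in $H^1$. The phase slip required at each node is produced by Bragg reflection of small lattice waves. The main tools are a discrete Morawetz identity and the Talbot effect.
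\end{abstract}

\maketitle

\section{Introduction}
Consider a free quantum particle on the circle $\T=\R/2\pi\Z$. In units $\hbar=m=1$, its wave function solves
\begin{equation}\label{Sch}
i\partial_t\psi=-\tfrac12\partial_x^2\psi .
\end{equation}
The `Many Interacting Worlds' (MIW) model \cite{HDW} discards $\psi$ and keeps $N$ classical `worlds'. Their positions $x_n<x_{n+1}$, with $x_{n+N}=x_n+2\pi$, and momenta $p_n$ evolve under the Hamiltonian
\begin{equation}\label{Ham}
H=\frac12\sum_{n=1}^Np_n^2+\frac18\sum_{n=1}^N(z_n-z_{n-1})^2,\qquad z_n=\frac1{x_{n+1}-x_n}.
\end{equation}
Conservation of $H$ bounds the $z_n$, so the worlds never meet and the flow is global. One thinks of $z_n$ as $N|\psi(x_n)|^2$, and of
\[
\zeta_n=u_n+ip_n,\qquad u_n=\tfrac12(z_n-z_{n-1}),
\]
as $(\psi'/\psi)(x_n)$. Accordingly, a \emph{sample} of a smooth nowhere vanishing $\psi$ is a state with
\[
\int_{x_n}^{x_{n+1}}|\psi|^2=\frac1N\int_\T|\psi|^2,\qquad p_n=\IM\frac{\psi'}{\psi}(x_n).
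\]
It is determined by $\psi$ and $x_0$.

\subsection{General aims}
The basic problem about the model is whether its dynamics recovers Schr\"odinger's as $N\uparrow\infty$. This was argued heuristically in \cite{HDW}, and singled out as open by Loomis and Sethuraman \cite{LS}. The rigorous results we know of are static. Ground states of the MIW oscillator converge to the Normal law \cite{ML,CT,MS}, and \cite{LS} constructs approximate excited states. The gradient flow of the same discrete Fisher information is treated in \cite{MO}.

The serious obstacle is the zeros, or nodes, of $\psi$. In one dimension they are isolated points of space-time for a generic solution, and small perturbations do not remove them. When one occurs, the winding number of $\psi$ jumps, so the circulation $\int\IM(\psi'/\psi)\,dx$ changes by $\pm2\pi$. Nothing in \eqref{Ham} refers to a phase, or to a quantum of circulation. This is Wallstrom's objection to hydrodynamic formulations of quantum mechanics \cite{Wa}; see also \cite{MaS}. Ghadimi, Hall and Wiseman \cite{GHW} concluded that the model cannot be expected to reproduce evolutions in which nodes appear and disappear, and proposed other interactions. Our aim is to show that \eqref{Ham} itself contains these evolutions.

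\subsection{Informal statement of results}
\begin{itemize}
\item[(a)] Theorem \ref{thm:main} states that every $H^1$ solution of \eqref{Sch}, on a time interval of length less than $2\pi$, is a limit of exact MIW trajectories.
\item[(b)] Theorem \ref{thm:design} trades the nodes of a solution for many zeros of high order, called notches, at each of which the phase is allowed to jump slightly.
\item[(c)] Theorem \ref{thm:shadow} shows that MIW trajectories can perform any prescribed small phase jumps at notches.
\end{itemize}

\subsection{Proof ideas for the main theorems}
While the worlds sample a smooth profile, they obey an exact nonlinear Schr\"odinger equation with a small real potential (Lemma \ref{lem:bulk}), and so conserve circulation. Any phase slip must therefore come from the lattice.

Small waves on the chain have frequency $2z^2\sin^2(\kappa/2)$, where $\kappa\in\R/2\pi\Z$ is the wave number. A packet moving toward lower density keeps its frequency, so $\kappa$ moves toward $\pi$. There the packet turns around, and $\kappa$ goes on to complete a circuit of $\R/2\pi\Z$. Such reflection is known for difference schemes on non-uniform meshes \cite{BMZ}, and is the `Umklapp' process of solid state physics. We show that it changes the circulation. The energy of the packet is affordable only where the density is very small, and this is what the notches provide.

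The main difficulty is that a notch fills in afterwards. The density at its bottom grows by a power of $N$, and a lattice wave that stayed there would be amplified catastrophically. Relative energy estimates, as used for quantum fluids in \cite{GLT,BGL}, do not exclude this. We exclude it by a positive commutator argument, in the spirit of Morawetz \cite{Mo}, which shows that short waves escape.

Finally, the wave needed at one node must not disturb the others. At times in $\pi\Q$, the propagator of \eqref{Sch} is a finite combination of translations (the Talbot effect, cf.\ \cite{BK}). This decouples the nodes, and Brouwer's theorem then joins the pieces.

\subsection{Plan of the article}
The results are stated in Section \ref{sec:results}, and Theorem \ref{thm:design} is proved in Section \ref{sec:design}. Sections \ref{sec:bulk}--\ref{sec:slip} treat the dynamics away from and near notches. Section \ref{sec:glue} proves Theorem \ref{thm:shadow}. Technical lemmas are in two appendices.

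\section{Results}\label{sec:results}
For $0\ne\psi\in H^1(\T)$, let $\mu[\psi]$ be the law of $(x,\psi'(x)/\psi(x))\in\T\times\mathbb C$ when $x$ has density proportional to $|\psi|^2$. For an MIW trajectory, let $\mu_N(t)=N^{-1}\sum_{n=1}^N\delta_{(x_n(t),\zeta_n(t))}$. We write $d_2$ for the Wasserstein-$2$ distance. Convergence in $d_2$ includes that of the positions to the Born law, of the velocities to Bohm's, and of $H/N$ to the quantum energy.

\begin{theorem}\label{thm:main}
Let $T<2\pi$, and let $\psi$ solve \eqref{Sch} with $0\ne\psi(0)\in H^1(\T)$. There are smooth nowhere vanishing functions $\psi^N\to\psi(0)$ in $H^1$, and $N$-world samples of them, whose evolutions under \eqref{Ham} satisfy
\[
\lim_{N\uparrow\infty}\ \sup_{0\le t\le T}d_2\big(\mu_N(t),\mu[\psi(t)]\big)=0 .
\]
\end{theorem}

Write $E_s=e^{s\partial_x^2/2}$ for $\RE s\ge0$, and $U_t=E_{it}$. Put
\[
q=100,\qquad f_\beta(y)=y^qe^{\beta\sgn y},
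\]
where $\beta>0$ is an absolute constant, small enough for Lemmas \ref{lem:gadget} and \ref{lem:model}. A \emph{notched solution} is a function $\Psi$ on $[0,T]\times\T$ with $\|\Psi(t)\|_{L^2}=1$, together with finitely many times $t_k\in(0,T)$, closed arcs $I_k$, and points $x_{kj}$ interior to $I_k$, such that the following hold.
\begin{itemize}
\item[(N1)] $\Psi$ solves \eqref{Sch} between the times $t_k$. At time $t_k$ it is unchanged off $I_k$, and on $I_k$ it is multiplied by $\exp(i\sum_js_{kj}1_{x>x_{kj}})$, where $\sum_js_{kj}\in2\pi\Z$. The real numbers $s_{kj}$ are its \emph{jumps}.
\item[(N2)] $\Psi$ vanishes only at the \emph{notches} $(t_k,x_{kj})$. The function $\Psi(t_k-)$ is piecewise smooth and $C^{q-1}$, and equals $c_{kj}f_\beta(x-x_{kj})$ near $x_{kj}$. All the $|c_{kj}|$ have the same value $c_\Psi>0$.
\item[(N3)] There are smooth functions $\omega_k$, equal to $1$ on $I_k$, with $\omega_iU_{t_i-t_k}\omega_k=0$ for $i\neq k$.
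\end{itemize}
The measure $\mu[\Psi(t)]$ is unaffected by the jumps.

\begin{theorem}\label{thm:design}
Let $T<2\pi$, and let $\psi$ be an $H^1$ solution of \eqref{Sch} with $\|\psi\|_{L^2}=1$. For all $\eta,s_*>0$ there is a notched solution with $|s_{kj}|\le s_*$ and $\sup_t\|\Psi(t)-\psi(t)\|_{H^1}\le\eta$.
\end{theorem}

\begin{theorem}\label{thm:shadow}
There is an absolute constant $s_*>0$ such that the conclusion of Theorem \ref{thm:main} holds, with $\Psi$ in place of $\psi$, for every notched solution with $|s_{kj}|\le s_*$.
\end{theorem}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:main}}}]
The map $\psi\mapsto\mu[\psi]$ is continuous from $H^1\setminus\{0\}$ to $d_2$. Indeed, weak convergence follows by restricting to $\{|\psi|>\eta\}$, and $\int|\zeta|^2d\mu[\psi]=\|\psi'\|^2/\|\psi\|^2$ since $\psi'=0$ a.e.\ on $\{\psi=0\}$. Now apply Theorems \ref{thm:design} and \ref{thm:shadow}, and let $\eta\downarrow0$ slowly with $N$.
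\end{proof}

\subsection{Remarks}
\leavevmode

1. The functions $\psi^N$ are chosen with knowledge of the nodes to come. We do not claim that $\psi^N=\psi(0)$ works, and we obtain no rate.

2. Convergence of $\psi^N$ in $H^1$ does not by itself determine the limit. Take $\Psi$ as in Theorem \ref{thm:shadow}, with a nonzero jump at $t_1$. Then both $\Psi$ and $U_t\Psi(0)$ are limits from the nodeless initial state $\Psi(0)$. Their measures differ just after $t_1$, because a nodeless function is determined by its measure up to a constant factor.

3. Every solution satisfies $\psi(t+2\pi,x)=\psi(t,x+\pi)$, so an interval of length $2\pi$ exhausts the quantum motion. On longer intervals the nodes recur and (N3) fails. We leave that case open, as well as the line and external potentials, including the oscillator of \cite{LS}.

\section{Proof of Theorem \ref{thm:design}: Replacing nodes by notches}\label{sec:design}
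We first work on $\R$, building one notch and then a pattern of notches that imitates a node. Put $\jt=(1+t^2)^{1/2}$.

\begin{lemma}\label{lem:profile}
There are $\eta_0>0$ and a smooth even function $\nu$, positive off $0$, equal to $1$ for $|y|\ge1$ and to a multiple of $y^q$ near $0$, with the following property. If $|y|^j|\partial^j(g-\nu)|\le\eta_0\nu$ for $y\ne0$ and $j\le j_0$, with $j_0$ as in Lemma \ref{lem:free}, then
\[
|U_tg(y)|\ge\eta_0\min\big(1,|y|+|t|^{1/2}\big)^q.
\]
\end{lemma}

\begin{proof}
Let $\varrho=|y|+|t|^{1/2}$ and $0\le\gamma\le q$. The self-similar solution $U_t|y|^\gamma$ is a nonzero multiple of $(it)^{\gamma/2}$ at $y=0$. Suppose it vanished at $t=1$, $y=\xi>0$. Then no mass would cross the curve $y=\xi\sqrt t$ or, by evenness, the line $y=0$. But by scaling the mass between them is a positive multiple of $t^{\gamma+1/2}$, a contradiction. Negative times follow by conjugation. By Lemma \ref{lem:free}(a) and dominated convergence, the solution is continuous in $(\gamma,t,y)$ for $\varrho>0$. Hence $|U_t|y|^\gamma|\asymp\varrho^\gamma$, uniformly in $\gamma$.

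Take a smooth $\Theta$ with $0\le\Theta'\le q$, $\Theta=0$ on $[0,\infty)$ and $\Theta'=q$ on $(-\infty,-1]$. Put $\nu(y)=\exp(\eta^{-1}\Theta(\eta\log|y|))$. Given $\varrho$, let $\gamma=\Theta'(\eta\log\varrho)$. For the function $\nu-\nu(\varrho)|\cdot/\varrho|^\gamma$, the numbers in Lemma \ref{lem:free}(a) satisfy
\[
m_k\lesssim\nu(\varrho)\max(1,2^k/\varrho)^q\min\big(1,\eta(1+\log^2(2^k/\varrho))\big).
\]
Its evolution at $(t,y)$ is therefore $o(\nu(\varrho))$ as $\eta\downarrow0$, uniformly. Fix $\eta$ so that $|U_t\nu|\asymp\nu(\varrho)$. The same lemma gives $|U_t(g-\nu)|\lesssim\eta_0\nu(\varrho)$.
\end{proof}

Let $G\ge0$ be a smooth compactly supported function close to a Gaussian. By the explicit evolution of the Gaussian, $\RE U_tG(y)\gtrsim\jt^{-1/2}$ for $y^2\le c\jt$. Replace $G$ by a small multiple of itself, and put $\Upsilon^\pm(y)=y\mp iG(y)$. If $\IM d<0$ and $\lambda\geq0$, then
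\begin{equation}\label{gap}
|U_t\Upsilon^\pm(y)+\lambda dt|\ge c_d\big(\jt^{-1/2}+\lambda|t|\big)\quad\text{for }\pm t\ge0,\ \lambda^2|t|\le c_d .
\end{equation}
For $y^2\le c\jt$ this follows from the imaginary part, and otherwise the term $y$ dominates. Note that $|\Upsilon^+|=|\Upsilon^-|$, and that the phase of $\Upsilon^+/\Upsilon^-$ runs from $0$ to $2\pi$.

\begin{lemma}\label{lem:gadget}
Given $\eta,s_*>0$, for every large $c$ there are points $y_1<\dots<y_J$ and functions $g^\pm$, with $g^\pm-y$ compactly supported, such that:
\begin{itemize}
\item[(i)] $g^-$ is smooth and nonzero off the $y_j$, and near $y_j$ equals $c_jf_\beta(y-y_j)$ with $|c_j|=c$;
\item[(ii)] $g^+=g^-\exp(i\sum s_j1_{y>y_j})$, with $|s_j|\le s_*$ and $\sum s_j=2\pi$;
\item[(iii)] $|U_t(g^\pm-\Upsilon^\pm)|\le\eta|t|^{-1/2}$ for $\pm t\ge1$;
\item[(iv)] $|U_tg^\pm|\gtrsim\min(1,\min_j\varrho_j)^q$ for $0\le\pm t\le1$, where $\varrho_j=|y-y_j|+|t|^{1/2}$.
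\end{itemize}
\end{lemma}

\begin{proof}
Take $J$ equally spaced points covering the support of $G$. Let $s_j=O(1/J)$ be the increments of the phase of $\Upsilon^+/\Upsilon^-$ between them. The difference between $\Upsilon^-\exp(i\sum s_j1_{y>y_j})$ and $\Upsilon^+$ is a sum of $O(J)$ adjacent pieces, each with length, height and variation $O(1/J)$. By Lemma \ref{lem:free}(c), its evolution is
\[
O\big(\min(J^{-1}|t|^{-1/2},\ J^{-1}+|t|^{1/2}\log J)\big)=o\big(\jt^{-1/2}\big)\quad\text{as }J\uparrow\infty .
\]
Fix $J$ large. Put $\lambda_j=\lambda|\Upsilon^-(y_j)|^{1/q}$ with $\lambda$ small. Within distance $\lambda_j$ of $y_j$, modify $\Upsilon^-$ so that it is constant near $y_j$, and multiply it by $\nu(\xi)\exp(\beta\omega(\xi)\sgn\xi)$. Here $\xi=(y-y_j)/\lambda_j$, and $\omega$ is a cutoff supported in $[-1,1]$ and equal to $1$ near $0$. This defines $g^-$, and (ii) defines $g^+$. The modulus $|c_j|$ is a fixed multiple of $\lambda^{-q}$.

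By Lemma \ref{lem:free}(c), the modification at $y_j$ evolves to $O(\min(\lambda|t|^{-1/2},(\lambda/\varrho_j)^{1/2}))$. This gives (iii). With \eqref{gap}, it gives (iv) when all $\varrho_j\ge C\lambda$, for a large $C$.

Suppose $\varrho_j\le C\lambda$. Interpolate $g^\pm$ to constants at distance $c/J$ on either side of $y_j$. After rescaling by $\lambda_j$ and dividing by a constant, the result differs from $\nu$ by $O(\beta+1/J)$ in the sense of Lemma \ref{lem:profile}. Its evolution is thus $\gtrsim\min(1,\varrho_j/\lambda)^q$. By Lemma \ref{lem:free}(b), the rest of $g^\pm$ contributes $O(|t|^{q-1/2}\lambda^{1-q})$, which is of smaller order as $\lambda\downarrow0$.
\end{proof}

Replacing $G$ by $-G$ gives the same statements for $\IM d>0$, with $\sum s_j=-2\pi$.

\begin{lemma}\label{lem:generic}
If $T<2\pi$, a dense set of $H^1$ solutions consists of trigonometric polynomials whose zeros $(t_k,x_k)$ in $[0,T]\times\T$ are nondegenerate, occur at distinct times in $(0,T)$, and satisfy $t_i-t_k\in\pi\Q$ and $x_i-x_k\notin\pi\Q$ for $i\ne k$.
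\end{lemma}

\begin{proof}
Start from a trigonometric polynomial. By Sard's theorem, after adding a small constant the zeros are nondegenerate and avoid $t=0,T$. They then persist under small perturbations.

Let $e_k$ be the sequence $(e^{imx_k-im^2t_k/2})_{m\in\Z}$. If $e_1,\dots,e_{k-1}$ are linearly independent, adding a small trigonometric polynomial moves the first $k-1$ zeros to any nearby positions. Move them so that their time differences are not in $\pi\Q$. By Weyl's equidistribution theorem, $e_1,\dots,e_{k-1}$ are then orthonormal for the mean over $m$, and $e_k$ is orthogonal to all but at most one of them. If $e_k$ were in their span, it would be proportional to some $e_i$. Taking second differences of the phases gives $t_k-t_i\in2\pi\Z$, so that $t_k=t_i$ and $x_k=x_i$, which is false. By induction all the $e_k$ can be made independent, and then all zeros can be moved as required.
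\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:design}}}]
We may take $\psi$ as in Lemma \ref{lem:generic}. For $t\in\pi\Q$ the multiplier $e^{-im^2t/2}$ is periodic in $m$, so $U_t$ is a finite combination of translations by elements of $\pi\Q$. Hence (N3) holds for small arcs $I_k$ centered at $x_k$.

Near a zero, $\psi=\sigma_k(x-x_k+d_k(t-t_k))$ to first order, with $\sigma_k\neq0$ and $\IM d_k\ne0$. Take $g^\pm$ from Lemma \ref{lem:gadget}, oriented according to $\IM d_k$, with $\eta<c_{d_k}/2$ and with $|\sigma_k|c$ independent of $k$. Let $\omega$ be a cutoff equal to $1$ near the supports of $g^\pm-y$. With $y=(x-x_k)/\lambda$, define
\[
g_k^\pm(x)=\omega(y)\big(\sigma_k\lambda g^\pm(y)-\psi(t_k,x)\big),\qquad
\Psi(t)=\psi(t)+\sum_{t_k<t}U_{t-t_k}g_k^++\sum_{t_k>t}U_{t-t_k}g_k^- .
\]
Then $\|\Psi-\psi\|_{H^1}=O(\lambda^{1/2})$. By (N3), $\Psi(t_k\pm)=\psi(t_k)+g_k^\pm$ on $I_k$. After normalization, it remains only to show that $\Psi$ has no zeros other than the notches when $\lambda$ is small.

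The Fourier coefficients of $g_k^\pm$ have $\ell^1$ norm $O(\lambda)$. So $\Psi\ne0$ unless $|t-t_k|+|x-x_k|\le C\lambda$ for some $k$. In this region use the variables $y$ and $t'=(t-t_k)/\lambda^2$. The other $g_i^\pm$ at time $t_k$, and all periodic images, are translates at distances $\gtrsim1/\lambda$. Lemma \ref{lem:free}(b) bounds their total contribution, and we get
\[
\Psi/(\sigma_k\lambda)=U_{t'}g^\pm(y)+\lambda d_kt'+O(\lambda^{1/2}).
\]
For $|t'|\ge1$ this is nonzero by (iii) and \eqref{gap}, since $|t'|^{-1/2}+\lambda|t'|\gtrsim\lambda^{1/3}$. For $|t'|\le1$, the difference $\Psi/(\sigma_k\lambda)-U_{t'}g^\pm$ is $o(1)$. Its initial value vanishes near the $y_j$, so it is $o(|t'|^{q-1})$ there, again by Lemma \ref{lem:free}(b). We conclude by (iv).
\end{proof}

\section{The MIW dynamics away from notches}\label{sec:bulk}
\subsection{Complex form and scales}
Let $Sf_n=f_{n+1}$, $\nabla=S-1$, $D=z\nabla$ and $A=D^*D$. Norms and adjoints of sequences are unweighted, over one period, and $\|f\|_l=\sum_{j\le l}\|D^jf\|$. The rules for $D$ are in Appendix \ref{app:lattice}. A displacement $\xi$ of the worlds changes $z$ by $-zD\xi$ and $u$ by $\frac12A\xi$. Since $H=\frac12\sum|\zeta_n|^2$, the equations of motion give $\dot u=\frac12Ap$ and $\dot p=-\frac12Au$, that is
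\begin{equation}\label{complex}
i\dot\zeta=\tfrac12A\zeta .
\end{equation}

Fix a notched solution $\Psi$ with jumps at most $\theta_0$ (Lemma \ref{lem:model}), and a large constant $K$. Define $\ep$ by $Nc_\Psi^2\ep^{2q+1}=K$. Both evolutions are invariant under $(t,x)\mapsto(t/\ep^2,x/\ep)$, and \emph{from now on we use the rescaled variables}. We also multiply $\Psi$ by a constant so that its mass is $N$. Then $|c_{kj}|^2=K$. Put
\[
\Psi_\ep(t)=E_1\Psi(t),\qquad\tau(t)=1+\operatorname{dist}(t,\{t_k\}),\qquad t_*=\ep^{-1/10000}.
\]
If there are no notches, take $c_\Psi=1$ and $\tau=\ep^{-2}$. We have
\begin{equation}\label{background}
|\Psi_\ep|\gtrsim\tau^{50},\quad\|1/\Psi_\ep\|_{L^2}\lesssim\tau^{-49},\quad|\partial(\Psi_\ep'/\Psi_\ep)|\lesssim\tau^{-1},\quad|\partial^j\Psi_\ep|\lesssim_j|\Psi_\ep| .
\end{equation}
Near a notch, the first three bounds follow from Lemmas \ref{lem:model} and \ref{lem:free}(b), and elsewhere from compactness. The Fourier coefficients of $\Psi$ decay like $|m|^{-q-1}$, so $\partial^j\Psi_\ep=O(1)$ for $j>q$. The last bound follows by interpolation on unit intervals.

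Let $L$ be a large integer, to be chosen last, and define the log-convex weights
\[
w_j=t_*^{2j+5}\quad(j\le L),\qquad w_j=w_Lt_*^{3(j-L)}\quad(j\ge L).
\]
An $N$-dependent function $e$ is \emph{admissible} if $\|e\|_{H^j}\lesssim_jw_j$ for all $j$. One extra derivative costs at most $t_*^3$, and $\ep^{1/4}t_*^{1000}\to0$.

\subsection{Stability}
All trajectories that we construct will satisfy
\begin{equation}\label{regular}
z_n\gtrsim\tau^2,\qquad|D\zeta|\lesssim\tau^{-1},\qquad|D^j\zeta|\lesssim1\quad(0\le j\le3),
\end{equation}
with constants depending only on $\Psi$ and $K$ once $N$ is large.

\begin{lemma}\label{lem:stable}
There is $C_0$, depending only on $\Psi$ and $K$, with the following property. Suppose a trajectory on $[0,T/\ep^2]$ satisfies \eqref{regular}, and solves the MIW equations up to errors $\ep^{C_0}$, apart from a bounded number of jumps of size $\ep^{C_0}$. Then the exact solution with the same initial state stays within $\ep^2$ of it, in all $x_n$ and $\zeta_n$.
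\end{lemma}

\begin{proof}
Near the trajectory, the first two derivatives of the vector field are bounded by powers of $N$. By Duhamel's formula, it suffices to bound the linearized flow by a power of $1/\ep$. Let $\xi$ and $\delta\zeta$ be the variations of $x$ and $\zeta$. Put $w=D\zeta$ and $\phi=\delta\zeta-w\xi$. From \eqref{complex} and $\delta\zeta=\frac12A\xi+i\dot\xi$ we obtain
\[
i\dot\phi=\tfrac12A\phi-w\phi+\tfrac12D^*\big((\nabla w)D\xi\big)+\big(\tfrac12Aw-i\dot w-w^2\big)\xi .
\]
The last bracket equals $\frac12(AD-DA)\zeta+i(Dp)w-w^2$, up to negligible errors. It is $O(1/z)$, since $\frac12(AD-DA)\zeta=(Du)w+O(1/z)$. Also $\nabla w$ and $D\nabla w$ are $O(1/z)$, and $A\xi=2\RE(\phi+w\xi)$. So the last two terms have norm $O(\tau^{-2}(\|\phi\|+\|\xi\|))$. As $A$ is self-adjoint and $\dot\xi=\IM(\phi+w\xi)$, the quantity $\|\phi\|+\|\xi\|/\tau$ grows at rate $O(1/\tau)$. Finally, $\int dt/\tau\lesssim\log(1/\ep)$.
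\end{proof}

\subsection{Smooth profiles}
\begin{lemma}\label{lem:bulk}
Consider a time interval at distance at least $t_*$ from all $t_k$, a time $t'$ in it, an admissible $e$, and $\alpha\in\R$. There is a function
\[
\psi(t)=\Psi_\ep(t)+U_{t-t'}e+B(t),\qquad B(t')=0,\quad\|B\|_{H^j}=o(w_j)\text{ for all }j,
\]
with samples that have $x_0(t')=\alpha$, satisfy \eqref{regular}, and solve the MIW equations up to errors $N^Ct_*^{-L}$, with $C$ independent of $L$. They depend continuously on $(e,\alpha)$.
\end{lemma}

\begin{proof}
Given a density $\rho$ of mass $N$, let $Y(m)$ be the inverse of its distribution function. For real $m$ put
\[
z(m)=\frac1{Y(m+1)-Y(m)},\qquad d(m)=z(m+1)-z(m),\qquad P(m)=-\tfrac14z(m)^2\big(d(m)-d(m-1)\big).
\]
In any sample, the force on the world at $Y(m)$ is $P(m-1)-P(m)$. Differentiation shows that this is exactly $-\partial_xQ$, where
\[
Q(Y(m))=\tfrac18d(m)^2+\int_{m-1}^m\big(P(s)Y'(s+1)-\tfrac14d(s)z'(s+1)\big)\,ds .
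\]
Let $Q_B=-(\sqrt\rho)''/(2\sqrt\rho)$ be Bohm's potential, and $W[\psi]=Q-Q_B$ for $\rho=N|\psi|^2/\|\psi\|^2$. Thus, if $i\partial_t\psi=-\frac12\psi''+W[\psi]\psi$, the Bohmian trajectories of a sample solve the MIW equations exactly. By Taylor's formula, $W$ is $1/\rho$ times an average of smooth functions of the first three derivatives of $\log\rho$ at nearby points.

Solve this equation by Picard iteration in Duhamel's formula, starting from $\Psi_\ep+U_{t-t'}e$. Suppose $\psi-\Psi_\ep$ is admissible. Since $w_4\ll t_*^{50}$, \eqref{background} and log-convexity give
\[
|\partial^jW|\lesssim|\Psi_\ep|^{-2}w_{j+4},\qquad\int\|W\psi\|_{H^j}\,dt\lesssim w_{j+4}t_*^{-48}\le t_*^{-1}w_j .
\]
The same bounds for differences show that successive iterates differ by $O(t_*^{-m}w_j)$ in $H^j$ at step $m$. Take the $L$th iterate. Let $x_0$ follow its velocity field, and let the other worlds be the corresponding quantiles. Then \eqref{regular} follows from \eqref{background}.
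\end{proof}

\section{Passage through the notches}\label{sec:pass}
Fix $k$, shift time so that $t_k=0$, and write $y_j$ for the notches $x_{kj}$. For a real vector $\theta$, multiply $\Psi(0-)$ by $\exp(i\sum\theta_j1_{x>y_j})$ on $I_k$. Extend the factor to $\R$ as a locally constant function between the periodic copies of $I_k$, so that the product is periodic up to the phase $e^{i\sum\theta_j}$. Let $\psi^\theta(t)$ be $E_{1+it}$ applied to the product. If $\delta$ vanishes on $I_k$, multiply it by the same factor and apply $U_t$ to obtain $\delta^\theta(t)$.

The state at $t=0$ depends on four parameters: an admissible $\delta$ vanishing on $I_k$, a number $\alpha$, phases $|\vartheta_j|\le K^{-1/2}$, and amplitudes $|a_j|\le K^{-10}$. Take the sample of $\psi^\vartheta(0)+\delta^\vartheta(0)$ with $x_0=\alpha$. Then, near each notch, displace $x_n$ by the packet
\begin{equation}\label{packet}
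|a_j|K^{-9/4}(-1)^ne_0\big((n-n_j)/\sqrt K\big).
\end{equation}
Here $e_0\ge0$ is a fixed smooth bump, supported in $[-1,1]$ with integral $1$. The real number $n_j$ is the label, in the sample, of the point $y_j+C\sgn a_j$. The absolute constant $C$ exceeds $|y_c|$ in Lemma \ref{lem:model} at $s=1$. In the proofs we multiply $\psi^\theta$ and $\delta$ by a common factor $1+o(1)$ so that the sampled function has mass $N$; this factor is removed at the end.

\begin{proposition}\label{prop:pass}
Let $K$ exceed an absolute constant, and let $N$ be large. For $|t|\le t_*$, the exact MIW trajectory from this state satisfies \eqref{regular}, and is a sample of
\[
\psi^{\theta(t)}(t)+\delta^{\theta(t)}(t)+R(t),
\]
where $|\theta_j(t)-\vartheta_j|\le CK^{-1}$ with $C$ absolute, and $\|R(t)\|_{H^j}=o(w_j)$ for all $j$. The bounds are uniform in the parameters, and $\theta$ and $R$ depend continuously on them.
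\end{proposition}

By time reversal we consider only $t\ge0$. Put
\[
r=\jt^{1/2},\qquad\varrho=r+\operatorname{dist}(x,\{y_j\}),\qquad Z=K\jt^q,\qquad X=\ep^{-1/2}.
\]
The kernel of $E_{1+it}$ is $O(e^{-y^2/2\jt^2})$. So within distance $c/\ep$ of a notch, $\psi^\theta$ equals a multiple of the model in Lemma \ref{lem:model}, up to errors smaller than any power of $\ep$. Thus $|\psi^\theta|^2\asymp K\varrho^{2q}$, with minimum of order $Z$.

The convention on constants is important. In estimates \emph{local} to a notch, meaning within distance $4X$ of it, constants depend only on the number of derivatives. In \emph{global} estimates they may also depend on $\Psi$, $K$ and the admissibility bounds. For a given notch, $\omega$ denotes a smooth cutoff at scale $X$, equal to $1$ within distance $X$ and supported within distance $2X$.

\subsection{The wave function of the worlds}
Let $\rho,v$ be the interpolated density and velocity of Appendix \ref{app:lattice}, and let $\mathfrak f=\partial_tv+vv'+Q_B'$ be the defect in Bohm's force law. Divide the circle into cells $C_j$, with ends midway between notches. Define
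\[
\theta_j(0)=\vartheta_j+\int_{C_j}\Big(v-\IM\frac{(\psi^\vartheta+\delta^\vartheta)'}{\psi^\vartheta+\delta^\vartheta}\Big)\Big|_{t=0}\,dx,\qquad\dot\theta_j=\int_{C_j}\mathfrak f\,dx .
\]
Fix a time $t^1\le t_*$. Put $\theta=\theta(t^1)$, $\bar\zeta=(\psi^\theta)'/\psi^\theta$ and $\varphi_n=\zeta_n-\bar\zeta(t,x_n)$. We assume that on $[0,t^1]$
\begin{equation}\label{boot}
|\theta_j(t)|\le\theta_0,\qquad\tfrac12\le z_n/|\psi^\theta(x_n)|^2\le2,\qquad|D^i\varphi_n|\le z_n^{-1/4}\quad(i\le6),
\end{equation}
and we will improve these bounds. They imply $|D^i\zeta|\lesssim\varrho^{-1-i}$ for $i\le6$, and hence \eqref{regular}.

Let $\mathfrak a=\sum_j(\theta_j(t^1)-\theta_j(t))e_0(x-y_j)$. Define $\tilde\psi=\sqrt\rho\,e^{i\mathsf S}$ with $\mathsf S'=v+\mathfrak a$. For a suitable choice of the constant in $\mathsf S$,
\begin{equation}\label{tilde}
i\partial_t\tilde\psi=\tfrac12(-i\partial-\mathfrak a)^2\tilde\psi+\tilde W\tilde\psi,\qquad\tilde W'=\sum_j\dot\theta_je_0(x-y_j)-\mathfrak f,
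\end{equation}
where $\tilde W$ vanishes at the ends of all cells. By the choice of $\theta_j(0)$, we can take $\tilde\psi(0)$ to have, at all these ends, the phase of $(\psi^\vartheta+\delta^\vartheta)\exp(i\sum(\theta_j-\vartheta_j)1_{x>y_j})$. Then $\tilde\psi$ has the same periodicity as $\psi^\theta$. At time $t^1$ we have $\mathfrak a=0$, so the state is a sample of $\tilde\psi$. Put $R=\tilde\psi-\psi^\theta-\delta^\theta$.

\begin{lemma}\label{lem:low}
Under \eqref{boot}, we have $|\theta_j(t)-\vartheta_j|\lesssim K^{-1}$ and $z_n/|\psi^\theta(x_n)|^2=1+O(K^{-1/2})$. Moreover $\|\omega\varphi\|\lesssim K^{-1/2}$ locally, and $\|\varphi\|\lesssim w_1$ globally.
\end{lemma}

\begin{proof}
By Appendix \ref{app:lattice}, $\mathfrak f$ and its first derivatives are $O(1/z)$. Hence $|\dot\theta_j|\lesssim r/Z$, $|\theta_j(0)-\vartheta_j|\lesssim K^{-1}$ and $|\mathfrak a|\lesssim K^{-1}\jt^{-98}$. Integrating from the ends of the cell, $\tilde W$ and its first two derivatives are $O(\varrho/z)$. So $R$ solves \eqref{Sch} with a source whose local $H^2$ norm is $O(K^{-1/2}\jt^{-2})$, and whose global $H^2$ norm is $O(\jt^{-2})$.

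The initial value $R(0)$ has three parts. The interpolation error is $O(\varrho|\psi^\theta|/z)$. The packets contribute $O(K^{-9})$ in $H^2$. The difference between changing the phases by $O(K^{-1})$ before and after applying $E_1$ is $O(K^{-1/2})$, with Gaussian decay. Thus $R(0)$ is $O(K^{-1/2})$ locally and $O(1)$ globally in $H^2$.

Unitarity now gives $\|R\|_{H^2}\lesssim1$ globally. The commutator with $\omega$ carries a factor $X^{-1}$, and $t_*w_2/X\to0$. Therefore $\|\omega R\|_{H^1}\lesssim K^{-1/2}$ and $\|\omega\delta^\theta\|_{H^1}=o(1)$. This gives the bound on $z_n$. Finally,
\[
|\varphi_n|\lesssim z_n^{-1}+|\mathfrak a|+z_n^{-1/2}\big(|\tilde\psi-\psi^\theta|+|(\tilde\psi-\psi^\theta)'|\big)(x)
\]
for every $x\in[x_n,x_{n+1}]$. Square, average over $x$ and sum, using $\sum\omega^2z_n^{-2}\lesssim K^{-1}$.
\end{proof}

\subsection{A Morawetz estimate}
The function $\bar\zeta$ solves $i\partial_t\bar\zeta=-\frac12\bar\zeta''-\bar\zeta\bar\zeta'$. With \eqref{complex}, this gives
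\begin{equation}\label{phi}
i\dot\varphi=\tfrac12A\varphi-\bar\zeta'\varphi+\tfrac12\big(A\bar\zeta+2u\bar\zeta'+\bar\zeta''\big).
\end{equation}
By Taylor's formula, the last term is $1/z_n$ times a smooth function of $x_n$, $1/z_n$ and $z_n/z_{n-1}$.

We treat together the local case, with the cutoff $\omega$, and the global case $\omega=1$. Put
\[
\cN_l(t)=K^{-1/2}+\sup_{0\le s\le t}\|\omega\varphi(s)\|_l,\qquad\cN_{-1}=K^{-1/2}.
\]
For odd $l$ let $\chi=A^{(l-1)/2}(\omega\varphi)$ and $h=D\chi$. Up to a sign and a shift, $h$ equals $D^l(\omega\varphi)+O(\cN_{l-1})$ in $\ell^2$. In the local case there are additional terms from the region where $\omega$ is not constant. Each has a factor $X^{-1}$, from a derivative of $\omega$ or from $z^{-1/4}$, and at most one extra derivative of $\varphi$. Even after multiplication by $Z$ and integration in time, they are bounded by $\ep^{1/4}$ times a global norm. We suppress them until Lemma \ref{lem:high}.

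Apply $A^{(l-1)/2}$ to \eqref{phi}, using $\dot A=-2D^*(Dp)D$. We get $i\dot\chi=\frac12A\chi+F$, where for $i=0,1$,
\begin{equation}\label{F}
|D^iF|\lesssim\varrho^{-2}|D^{l-1+i}(\omega\varphi)|^\sharp+F_i,\qquad\|F_i\|\lesssim\cN_{l-2+i}+Z^{-1/4}\cN_{l-1+i}.
\end{equation}
Here $\sharp$ is a sum over finitely many shifts. Indeed, the terms of top order have coefficient $\bar\zeta'$ or $Dp$. The other linear terms have bounded coefficients. Products of derivatives of $\varphi$ are estimated by \eqref{GN} and \eqref{boot}. Consequently,
\begin{equation}\label{energy}
\Big|\frac d{dt}\|h\|^2\Big|\lesssim\|h/\varrho\|^2+\cN_{l-1}\cN_l+Z^{-1/4}\cN_l^2 .
\end{equation}
The first term is the possible amplification, which we must control.

By Lemma \ref{lem:model} and \eqref{boot}, the piecewise linear interpolation of $u$ has a unique zero $y_*(t)$ near each notch, and $|u_n|\asymp|x_n-y_*|/\varrho^2$. Since $\dot u=\frac12Ap=O(r^{-3})$, we have $|\dot y_*|\lesssim1/r$. For $\Lambda=1$ or $\Lambda=Z^{1/10}$, let
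\[
b(x)=\arctan\big(\Lambda(x-y_*)/r\big),\qquad b_n=b(x_n),
\]
cut off between distances $3X$ and $4X$, and summed over the notches in the global case. Define
\[
\cG=\sum b_n\IM(\bar\chi_nh_n),\qquad\cQ=\sum\big(b'(x_n)|h_n+h_{n+1}|^2+|u_nb_n|\,|h_n-h_{n+1}|^2\big),
\]
the second sum being over worlds within distance $3X$ of a notch.

\begin{lemma}\label{lem:mor}
We have $\dot\cG\ge c\cQ-C\cE$, where
\[
\cE=\cN_{l-1}\|h/\varrho\|+\cN_{l-2}\cN_l+\Lambda^3\cN_{l-1}^2+Z^{-1/4}\cN_{l-1}\cN_l+(\Lambda Z^{-2}+X^{-1})\cN_l^2 .
\]
If $\Lambda=Z^{1/10}$, then also $\|h/\varrho\|^2\lesssim Z^{9/10}\cQ+X^{-2}\cN_l^2$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the centered second difference. Summation by parts shows that the contribution of $\frac12A\chi$ to $\dot\cG$ is exactly
\begin{align*}
&\frac18\sum(z_n+z_{n+1})(b_{n+1}-b_n)|h_n+h_{n+1}|^2+\frac14\sum u_{n+1}(b_n+b_{n+1})|h_n-h_{n+1}|^2\\
&\qquad+\frac14\sum z_n^2\,\Delta(bz)_n\big(|\chi_{n+1}|^2-|\chi_n|^2\big).
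\end{align*}
The factors $u$ and $b$ have the same sign, except within two spacings of $y_*$. So the first line is at least $c\cQ-C(\Lambda Z^{-2}+X^{-1})\cN_l^2$. After one more summation by parts, the second line is $O(\Lambda^3\|\chi\|^2)$. The terms from $\dot z=-zDp$ and from $F$ are $O(\cE)$ by \eqref{F}; we move $D$ off $DF$.

For the term from $\dot b$, note that $\IM(\bar\chi_nh_n)=\IM(\bar\chi_{n+1}h_n)$. The term therefore equals
\[
\tfrac12\sum\dot b_n\IM\big(\bar\chi_{n+1}(h_n+h_{n+1})\big)+O(\Lambda^2Z^{-1}\|\chi\|\|h\|).
\]
Away from the cutoff, $|\dot b|\lesssim b'\varrho/r^2$ and $b'\varrho^2\lesssim\Lambda r$. By Cauchy--Schwarz, the sum is at most a small multiple of $\cQ$ plus $O(\cE)$.

Now let $\Lambda=Z^{1/10}$. Where $|x-y_*|\ge r/\Lambda$, both coefficients in $\cQ$ are $\gtrsim r/(\Lambda\varrho^2)\ge\Lambda/(Z\varrho^2)$, which suffices. In the remaining core, number the worlds from $y_*$ and put $M=Zr$. The summand of $\cQ$ controls
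\[
(\Lambda/r)\big(|h_n+h_{n+1}|^2+(n/M)^2|h_n|^2\big).
\]
For $|n|\ge\sqrt M$ the second term is at least $|h_n|^2/M$. For $|n|\le\sqrt M$, apply Poincar\'e's inequality to $(-1)^nh_n$ on $|n|\le2\sqrt M$, a range that lies in the core. The sum over the core is thus $\gtrsim\Lambda(rM)^{-1}\sum|h_n|^2$, and $rM=Zr^2$.
\end{proof}

\subsection{Higher norms}
\begin{lemma}\label{lem:high}
Under \eqref{boot}, for odd $l$,
\[
\cN_l(t)\lesssim_l\cN_l(0)+K^{-2}\cN_{l+2}(0)+\jt^l\cN_0(t).
\]
In the local case, add to the right side $\ep^{1/4}$ times the global $\cN_{l+3}(t^1)$, with a global constant.
\end{lemma}

\begin{proof}
First take $\Lambda=Z^{1/10}$, and differentiate $\|h\|^2-C_lZ^{9/10}\cG$ with $C_l$ large. By Lemma \ref{lem:mor}, the term $\|h/\varrho\|^2$ in \eqref{energy} is absorbed. Integrating, and using $\jt\le Z^{0.01}$,
\[
\cN_l^2\lesssim\cN_l(0)^2+Z^{0.91}\cN_{l-1}\cN_l+Z^{1.21}\cN_{l-1}^2+\int_0^t(Z^{-1/4}+Z/X)\,\cN_l^2\,ds .
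\]
Gronwall's lemma gives $\cN_l\lesssim\cN_l(0)+Z^{0.91}\cN_{l-1}$. Use this at level $l+2$, together with $\cN_{l+1}^2\lesssim\cN_l\cN_{l+2}$, to get
\begin{equation}\label{rough}
\cN_{l+1}^2\lesssim\cN_l\,\cN_{l+2}(0)+Z^{1.82}\cN_l^2 .
\end{equation}

Next take $\Lambda=1$, so that $b'\asymp r/\varrho^2$. Since $h_{n+1}-h_n=Dh_n/z_n$,
\[
\|h/\varrho\|^2\lesssim r^{-1}\cQ+\jt^{-1}Z^{-2}\cN_{l+1}^2+X^{-2}\cN_l^2 .
\]
Differentiate $\|h\|^2-C_lr^{-1}\cG$ and insert \eqref{rough}. This gives
\[
\cN_l^2\lesssim\cN_l(0)^2+K^{-2}\cN_{l+2}(0)\cN_l+\jt\cN_{l-1}\cN_l+\int_0^t(Z^{-0.18}+X^{-1})\,\cN_l^2\,ds .
\]
The coefficient in the integral has bounded integral over $[0,t_*]$. Conclude by Gronwall's lemma and $\cN_{l-1}\lesssim\cN_l^{1-1/l}\cN_0^{1/l}$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Proposition \ref{prop:pass}}}]
Initially, $\cN_l(0)\lesssim K^{-1/2}+|a_j|K^l$ locally, and $\cN_l(0)\lesssim w_{l+1}$ globally. By Lemmas \ref{lem:low} and \ref{lem:high}, globally $\cN_l\lesssim w_{l+4}$, and locally for odd $l$,
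\begin{equation}\label{local}
\cN_l(t)\lesssim K^{l-10}+K^{-1/2}\jt^l+O(\ep^{1/4}w_{l+7}).
\end{equation}
Take $l=7$ and use the Sobolev inequality in \eqref{GN}. For $i\le6$, we get $|D^i\varphi_n|\lesssim z_n^{-1/2}K^{-1/2}\jt^7$ within distance $X$ of a notch, and $|D^i\varphi_n|\lesssim z_n^{-1/2}w_{11}$ elsewhere. Both are less than $\frac12z_n^{-1/4}$. With Lemma \ref{lem:low}, this improves \eqref{boot}. By continuity in $t^1$, \eqref{boot} holds for every $t^1\le t_*$.

It remains to bound $R$ in $H^j$. By Appendix \ref{app:lattice}, the source in its equation has $H^j$ norm
\[
\lesssim\jt^{-2}\big(1+\textstyle\sum_{\rm notches}\|\omega\varphi\|_{j+3}\big)+\ep^{1/4}\|\varphi\|_{j+3}.
\]
Also $\|R(0)\|_{H^j}\lesssim1+\ep\, w_{j+3}$, because $\delta$ is supported where $z\gtrsim\ep^{-2q}$. Hence $\|R\|_{H^j}\lesssim t_*^{j+4}+\ep^{1/4}t_*^{100}w_j=o(w_j)$. Continuity in the parameters is inherited from the MIW flow.
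\end{proof}

\section{The phase slip}\label{sec:slip}
\begin{proposition}\label{prop:slip}
There are absolute constants $K$ and $s_*\in(0,\theta_0)$ such that, for large $N$ and whatever the other parameters,
\[
\mp\big(\theta_j(t_*)-\theta_j(-t_*)\big)\ge2s_*\quad\text{when }a_j=\pm K^{-10}.
\]
\end{proposition}

Fix the notch and let $|a_j|=K^{-10}$. Use the local quantities with $l=15$ and $t^1=t_*$. By \eqref{local} and interpolation,
\begin{equation}\label{sizes}
\cN_i\lesssim K^{i-10}\jt^i\quad(11\le i\le15).
\end{equation}

\subsection{The rate of change of circulation}
Let $\cD f_n=\sum_id_if_{n+i}$ be the antisymmetric finite difference whose symbol $id(\kappa)$ satisfies
\[
d'(\kappa)=1-c_0\sin^{30}(\kappa/2)\cos^2(\kappa/2).
\]
Here $c_0>0$ is chosen to make $d$ periodic. Define
\[
V=-\frac14\sum_n\omega(x_n)\,\Delta z_n\sum_id_i\frac{(z_{n+i}-z_n)^2}{z_{n+i}} .
\]

\begin{lemma}\label{lem:V}
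As $N\uparrow\infty$, $\theta_j(t_*)-\theta_j(-t_*)=\int_{-t_*}^{t_*}V\,dt+o(1)$. For $t\ge0$ and an absolute $c>0$,
\begin{equation}\label{V}
V=-c\sum\omega\,u\,z^{-31}|\RE(h+Sh)|^2+O\Big(K^{-31}\jt^{-2}\big(K^4\|h/\varrho\|+K^8\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Where $\omega$ is not constant, $\zeta$ and $D\zeta$ are $O(1/X)$. Hence $\dot\theta_j=\frac d{dt}\int\omega v\,dx+O(1/X)$. Let $\Gamma=\sum\omega p\,\cD x$. Then $\int\omega v\,dx-\Gamma=O(r/Z)$, which tends to $0$ at $t=\pm t_*$.

We have $\dot p_n=P_{n-1}-P_n$ with $P=-\frac14z^2\Delta z$. By antisymmetry, $\sum\omega p\,\cD p$ and $\sum\omega\Delta z\,\cD z$ are $O(1/X)$. Therefore
\[
\dot\Gamma=-\tfrac14\sum\omega\,\Delta z\big(z^2\cD(1/z)+\cD z\big)+O(1/X)=V+O(1/X).
\]
Since $t_*/X\to0$, the first claim follows.

The expression $z^2\cD(1/z)+\cD z$ is the defect in the chain rule for $\cD$, and $\cD$ is exact on polynomials of degree at most $30$. So its expansion in the differences $\nabla^iz$ has no monomial of total order less than $31$. Thus $V$ is a finite sum of terms, each containing at least three differences, of total order at least $33$, with smooth homogeneous coefficients. Sum by parts until each term either has two factors of order at least $16$, or has none of order above $16$. The terms involving $\nabla\omega$ are negligible as $N\uparrow\infty$.

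Recall that $\nabla^iz$ is $2z^{1-i}D^{i-1}u$ up to lower order terms, and that excess differences may be bounded trivially. Call a term principal if it has three factors, two of order at least $16$ and one of order $1$. The other terms with two factors of order at least $16$ are bounded by $\sum z^{-32}(|D^{15}u|^\sharp)^2$. The remaining ones are $z^{-31}$ times a product of at least three factors $D^iu$, with total order at most $30$, all $i\le15$, and at most one $i=15$. By \eqref{GN} and \eqref{sizes}, both kinds belong to the error in \eqref{V}.

Up to such errors, the principal terms are $uz^{-1}$ times a translation invariant quadratic form in $\nabla^{16}z$. To identify it, substitute $z_n=z_0+\sigma n+\xi_n$, with $\xi$ finitely supported, in $V$ with $\omega=1$. Only principal terms contribute at order $\sigma\xi^2$. Directly from the definition of $V$, this contribution is
\[
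-\frac\sigma{2z_0}\big\langle\nabla\xi,(1-d'(\kappa))\nabla\xi\big\rangle=-c\,\frac\sigma{z_0}\,\|(1+S)\nabla^{16}\xi\|^2 .
\]
This gives \eqref{V}.
\end{proof}

\subsection{Reflection of the packet}
\begin{proof}[\textup{\textbf{Proof of Proposition \ref{prop:slip}}}]
Let $a_j>0$; the other case is the same with the sides exchanged. The quantity $V$ depends only on positions. By time reversal, it suffices to show that
\begin{equation}\label{goal}
\limsup K^{22}\int_0^{t_*}V\,dt\le-c<0
\end{equation}
along any sequence with $K\uparrow\infty$, and with $N$ large enough given $K$ and $\Psi$. We split the integral at the times $\sigma/K$ and $t'$, where $\sigma$ and $t'$ are large and fixed.

\emph{Local decay.} Lemma \ref{lem:mor} with $\Lambda=Z^{1/10}$, and \eqref{sizes}, give
\begin{equation}\label{decay}
\int_0^{t'}\|h/\varrho\|^2dt=o(K^{10}).
\end{equation}
So the error in \eqref{V} contributes $o(K^{-22})$ on $[0,t']$. By \eqref{packet}, $\|\chi(0)\|\asymp K^4$ and $\|h(0)\|\asymp K^5$. Both norms are constant on $[0,t']$ up to a factor $1+o(1)$. For $h$ this follows from \eqref{energy} and \eqref{decay}. For $\chi$ it follows from \eqref{F} and the interpolation bound $\|D^{14}(\omega\varphi)/\varrho\|^2\lesssim\cN_{13}(\|h/\varrho\|+\cN_{14})$.

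\emph{The interval $[0,\sigma/K]$.} Let $\rho_0(m)$ be the model density $|E_1f_\beta|^2$, as a function of the mass $m$ measured from its minimum. Number the worlds from $y_*$. On this time interval, $z_n/K-\rho_0(n/K)$ and $2u_n-\rho_0'(n/K)$ tend to $0$, locally uniformly in $n/K$.

We use Wigner measures (cf.\ \cite{GMMP,Ma}). These are the limits of $\langle\chi,g(n/K)S^i\chi\rangle/\|\chi\|^2$, with $g$ smooth and compactly supported, viewed as measures in $(m,\kappa)$. Commuting $A$ with $g(n/K)S^i$ requires only the convergence just stated, and $\|F\|\lesssim\|\chi\|$. It shows that, in the time variable $Kt$, the measure is transported by the flow of the Hamiltonian $2\rho_0(m)^2\sin^2(\kappa/2)$. By \eqref{packet}, it is initially a unit mass at $(m_0,\pi)$ with $m_0>0$. Along the ray, $m$ increases to $\infty$, and $\kappa$ decreases to $0$.

On the ray the frequency is a constant $\Omega>0$, so $\dot h=-i\Omega K^2h+o(K^7)$ locally. Hence the part $\frac12\RE(h+Sh)^2$ of $|\RE(h+Sh)|^2$ averages out in time. By \eqref{V},
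\[
K^{22}\int_0^{\sigma/K}V\,dt=-c\,\frac{\|h(0)\|^2}{K^{10}}\int_0^\sigma\rho_0'(m)\rho_0(m)^{-31}\cos^2(\kappa/2)\,ds+o(1).
\]
The integral along the ray is positive, and increases with $\sigma$.

\emph{The interval $[\sigma/K,t']$.} Take $\Lambda=1$. The main term in \eqref{V} is $O(Z^{-31}\cQ)$. Always $\cG\le\frac\pi2\|\chi\|\|h\|$. At time $\sigma/K$, the ratio $\cG/(\|\chi\|\|h\|)$ converges to the value of $b\cos(\kappa/2)$ on the ray, which tends to $\pi/2$ as $\sigma\uparrow\infty$. Also $\int_0^{t'}\cE\,dt=o(K^9)$, by \eqref{sizes} and \eqref{decay}. Thus Lemma \ref{lem:mor} gives
\[
\limsup K^{22}\int_{\sigma/K}^{t'}|V|\,dt\le\eta(\sigma),
\]
where $\eta(\sigma)\to0$ as $\sigma\uparrow\infty$, and $\eta$ does not depend on $t'$.

\emph{The interval $[t',t_*]$.} Here $|\cG|+\cE\lesssim K^9\jt^{30}$. Multiply the inequality of Lemma \ref{lem:mor} by $Z^{-31}$ and integrate by parts. With \eqref{V}, this gives $\int_{t'}^{t_*}|V|\,dt\lesssim K^{-22}/t'$.

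Taking $\sigma$ and $t'$ large proves \eqref{goal}. Since the local constants are absolute, we may now fix $K$, and let $s_*$ be a small multiple of $K^{-22}$.
\end{proof}

\section{Proof of Theorem \ref{thm:shadow}: Joining the pieces}\label{sec:glue}
Fix $K$ and $s_*$ as in Proposition \ref{prop:slip}. Let $\Pi$ be the projection onto wave numbers at most $t_*^3$. For admissible $e$,
\begin{equation}\label{trunc}
\|(1-\Pi)e\|_{H^5}\lesssim t_*^{20-L}.
\end{equation}

Our unknowns are the parameters $\alpha_k,\vartheta_{kj},a_{kj}$ of Section \ref{sec:pass}, and one function $R_k$ for each pair of consecutive times $t_k,t_{k+1}$. We take $|\alpha_k|\le k\ep^{-3}$. Each $R_k$ lies in the range of $\Pi$, with $\|R_k\|_{H^j}\le w_j$ for $j\le L$. The unknowns range over a finite-dimensional compact convex set. Define
\[
S_k=\sum_{i<k}R_i,\qquad\delta_k(t)=U_t\Big(S_k-\sum_iU_{-t_i}\,\omega_i\,U_{t_i}S_i\Big).
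\]
These functions are admissible, and $\delta_{k+1}-\delta_k=U_tR_k$. By (N3), $\delta_k(t_k)$ vanishes on $I_k$.

Apply Proposition \ref{prop:pass} at each $t_k$, with $\delta=\delta_k(t_k)$. We obtain phases $\theta_{kj}^\pm$ and remainders $R_k^\pm$ at the times $t_k\pm t_*$. The desired phases are $\theta_{kj}^-=0$ and $\theta_{kj}^+=s_{kj}$. When they hold, the states at $t_k\pm t_*$ are samples of $\Psi_\ep+\delta_k+R_k^\pm$. In general, we make $R_k^\pm$ periodic by multiplying it by $\exp(-i\ep\Theta x/2\pi)$, where $\Theta$ is the sum over $j$ of the differences between the actual and desired phases.

Apply Lemma \ref{lem:bulk} on $[t_k+t_*,t_{k+1}-t_*]$. Start from $\Psi_\ep+\delta_k+\Pi R_k^+$, with the value of $x_0$ delivered by the $k$th passage. The final wave function is $\Psi_\ep+\delta_k+B_k$, where $\|B_k\|_{H^j}=o(w_j)$. Let $\xi_k$ be the final value of $x_0$, minus its value at the start of the next passage. Consider the map
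\begin{align*}
R_k&\mapsto U_{t_*-t_{k+1}}\Pi(B_k-R_{k+1}^-),&\alpha_1&\mapsto0,\quad\alpha_{k+1}\mapsto\alpha_{k+1}+\xi_k,\\
\vartheta_{kj}&\mapsto\vartheta_{kj}-\theta_{kj}^-,&a_{kj}&\mapsto\big[a_{kj}+\theta_{kj}^+-\theta_{kj}^--s_{kj}\big],
\end{align*}
where the bracket is the nearest point of $[-K^{-10},K^{-10}]$.

This map is continuous, and for large $N$ it preserves the set of unknowns. For $R_k$ and $\vartheta_{kj}$, this follows from Proposition \ref{prop:pass} and Lemma \ref{lem:bulk}. For $\alpha_{k+1}$, note that $\alpha_{k+1}+\xi_k=\alpha_k+O(\ep^{-2})$, since velocities are bounded. By Brouwer's theorem there is a fixed point. By Proposition \ref{prop:slip}, no $a_{kj}$ is an endpoint there. So the phases take their desired values, and $\xi_k=0$.

At the fixed point, the wave functions on the two sides of each time $t_k\pm t_*$ differ only by terms of the form \eqref{trunc}, and $x_0$ is continuous. Extend to the first and last time intervals by Lemma \ref{lem:bulk}, using it backwards on the first. If there are no notches, use that lemma alone, with $e=0$. We obtain a trajectory satisfying \eqref{regular}, whose errors and jumps are $O(N^Ct_*^{-L})$ with $C$ independent of $L$. Choose $L$ so that Lemma \ref{lem:stable} applies. The exact solution starts from a sample of a smooth nodeless function $\psi^N$, and stays within $\ep^2$ of the trajectory.

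Finally, return to the original units and normalization. A rescaled $H^1$ norm is multiplied by at most $\ep^{-1}N^{-1/2}=O(\ep^{q-1/2})$, so admissible corrections tend to $0$ in $H^1$. Also $\Psi_\ep\to\Psi$ in $H^1$, uniformly in time. In particular $\psi^N\to\Psi(0)$. During the $k$th passage, $\psi^\theta(t)$ approaches $\Psi(t_k-)$ times a piecewise constant phase, in $H^1$ on one period and uniformly in $\theta$. This limit has measure $\mu[\Psi(t_k)]$.

It remains to compare each sample with its wave function. Couple the $n$th world with the interval $[x_n,x_{n+1}]$. In rescaled units, positions and logarithmic derivatives differ by $O(1/z_n)$. In the original units the squared cost is $O(\ep^{-2}N^{-1}\sum z_n^{-2})=O(\ep^{-2}N^{-1})$, which tends to $0$. The continuity of $\mu[\cdot]$ completes the proof.\qed

\appendix
\section{Estimates for the free evolution}
\begin{lemma}\label{lem:free}
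The following hold on $\R$, for an absolute integer $j_0$.
\begin{itemize}
\item[(a)] Let $m_k$ be the supremum of $|y|^j|g^{(j)}(y)|$ over $j\le j_0$ and $2^{k-1}\le|y|\le2^{k+1}$. With $\varrho=|y|+|t|^{1/2}$,
\[
|U_tg(y)|\lesssim\sum_{k\in\Z}m_k\min\big((2^k/\varrho)^{1/2},(\varrho/2^k)^{2q}\big).
\]
\item[(b)] If $g$ is supported at distance $d\ge d_0>0$ from $y$, and $\RE s\ge0$, then for $j\le2$,
\[
|\partial^jE_sg(y)|\lesssim_{d_0}|s|^{-1/2}(|s|/d)^{q-j}\|g\|_{W^{q,1}}.
\]
If instead $g$ is smooth, with derivatives of polynomial growth, and vanishes near $y$, the left side vanishes to infinite order as $s\to0$.
\item[(c)] If $g$ has total variation $v$ and is supported in an interval of length $\ell$ at distance $d$ from $y$, then $|U_tg(y)|\lesssim v\min(1,\ell|t|^{-1/2},|t|^{1/2}/d)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (b), integrate by parts against the kernel $(2\pi s)^{-1/2}e^{-(y-y')^2/2s}$. For (c), use respectively the boundedness of Fresnel integrals, the size of the kernel, and one integration by parts. For (a), decompose $g$ dyadically and rescale. A smooth bump supported in $\frac12\le|y|\le2$ evolves to $O(\jt^{-1/2}\langle y/\jt\rangle^{-1})=O((1+\varrho)^{-1/2})$. By Taylor's formula in time, it evolves to $O(|t|^q)$ for $|y|\le\frac14$.
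\end{proof}

The asymmetry $\beta$ is needed in the next lemma. Without it, the minimum of the density would be degenerate when $s$ is imaginary.

\begin{lemma}\label{lem:model}
For every small $\beta>0$ there is $\theta_0>0$ such that the following holds for $|\theta|\le\theta_0$, $\RE s\ge0$ and $s\ne0$. Put $\Phi=E_sf_{\beta+i\theta/2}$, $\bar u=\RE(\Phi'/\Phi)$, $r=|s|^{1/2}$ and $\varrho=r+|y|$.
\begin{itemize}
\item[(i)] $|\Phi|\asymp\varrho^q$, and $|\partial^j\Phi|\lesssim\varrho^{q-j}$ for $j\le q$. If $\RE s=1$, all higher derivatives are bounded.
\item[(ii)] $\bar u$ has a single zero $y_c=O(r)$. Moreover, $\bar u\asymp(y-y_c)/\varrho^2$ everywhere, and $\bar u'\asymp r^{-2}$ for $|y-y_c|\le cr$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\beta'=\beta+i\theta/2$, we have $\Phi=\Phi_0\cosh\beta'+\Phi_1\sinh\beta'$, where $\Phi_0=E_sy^q$ and $\Phi_1=E_s(y^q\sgn y)$. Here $\Phi_0=\prod_\xi(y^2+s\xi^2)$, over the positive zeros $\xi$ of the $q$th Hermite polynomial. So $|\Phi_0|\asymp\varrho^q$. Also $\partial^q\Phi_1=q!\operatorname{erf}(y/\sqrt{2s})$ is bounded, and so are its derivatives when $\RE s=1$. Integrating from $y=0$ and scaling gives (i).

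For (ii), scale so that $|s|=1$. The function corresponding to $\Phi_0$ is
\[
u_0=\sum_\xi\frac{2y(y^2+\xi^2\RE s)}{|y^2+s\xi^2|^2}.
\]
Near $0$ we have $u_0\asymp y(y^2+\RE s)$ and $u_0'\asymp y^2+\RE s$. Away from $0$ we have $u_0\asymp1/y$. Let $\theta=0$. Then
\[
\bar u-u_0=\beta\RE(\Phi_1/\Phi_0)'+O(\beta^2),
\]
and this difference and its derivative are $O(\beta/\varrho)$. Now $(\Phi_1/\Phi_0)'(0)$ is a positive multiple of $s^{-1/2}$, whose real part is at least $2^{-1/2}$. So any zero of $\bar u$ has $|y|\lesssim\beta^{1/3}$ and $|u_0(y)|\asymp\beta$. Hence $y^2+\RE s\gtrsim\beta^{2/3}$, and $\bar u'\ge c\beta^{2/3}-C\beta>0$ there. The zero is therefore unique and simple. By compactness, the bounds are uniform in $s$ and persist for small $\theta$.
\end{proof}

\section{Calculus on the chain}\label{app:lattice}
Suppose $u$ is bounded and $z$ is large. The following identities are immediate:
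\begin{gather*}
D(fg)=(Sf)Dg+(Df)g,\qquad DS=\frac z{Sz}SD,\qquad D\frac1z=-\frac{2Su}{Sz},\\
D^*=-S^{-1}D-2u,\qquad[\partial_t,D]=-(Dp)D .
\end{gather*}
Thus $D$ obeys the usual rules of differentiation, up to shifts and lower order terms that are polynomial in $1/z$ and the $D^iu$. The usual proofs by summation by parts give, for $0\le i\le l$,
\begin{equation}\label{GN}
\|f\|_i\lesssim\|f\|^{1-i/l}\|f\|_l^{i/l},\qquad\|D^if\|_{\ell^{2l/i}}\lesssim\|f\|_\infty^{1-i/l}\|f\|_l^{i/l},\qquad|f_n|\lesssim z_n^{-1/2}\|f\|_1 .
\end{equation}
The last inequality holds because $z$ is comparable to $z_n$ on $cz_n$ neighboring sites. By H\"older's inequality, a product of derivatives of bounded sequences, of total order $l$, has $\ell^2$ norm bounded linearly in their $\|\cdot\|_l$ norms. We also apply this with $Df$ or $D^2f$ in place of $f$.

To interpolate, fix a real even Schwartz function $\mathfrak k$ whose Fourier transform is supported in $(-2\pi,2\pi)$, equals $1$ near $0$, and has $2\pi$-periodization equal to $1$. Then $\mathfrak k(0)=1$, $\mathfrak k$ vanishes at the other integers, and it reproduces all polynomials. Put
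\[
Y(m)=\sum_nx_n\mathfrak k(m-n),\qquad v(Y(m))=\sum_np_n\mathfrak k(m-n),\qquad\rho(Y(m))=1/Y'(m).
\]
The continuity equation holds exactly, and $\partial_tv+vv'$ is the interpolant of $\dot p$.

Since polynomials are reproduced, the $j$th derivative of an interpolant is a sum of $j$th differences with rapidly decaying weights. Also $z_{n'}/z_n$ grows at most linearly in $|n-n'|$. Suppose $D^i\zeta$ is bounded for $i\le6$. Then Taylor's formula gives, on $[x_n,x_{n+1}]$,
\[
\rho=z_n+O(1),\qquad\frac{\rho'}{2\rho}+iv=\zeta_n+O(1/z_n),\qquad\mathfrak f=O(1/z_n).
\]
For the last estimate, note that $\dot p=-\frac12Au=\frac12D^2u+uDu+O(1/z)$, while $-Q_B'=\frac12\tilde u''+\tilde u\tilde u'$ with $\tilde u=\rho'/2\rho$. In the same way, $\partial^j(\rho'/2\rho+iv)$ and $z\,\partial^j\mathfrak f$ are bounded by local averages of products of the $|D^i\zeta|$, of total order at most $j$ and $j+3$ respectively. These products are estimated by \eqref{GN}.

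\end{document}
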